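\documentclass[11pt, a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{restatemain}{Theorem~\ref{main}}
\newtheorem*{restateexample}{Theorem~\ref{examples}}
\newtheorem*{restatedecidable}{Corollary~\ref{decidable}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cx}[1]{\lVert #1\rVert}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rr}{rr}
\DeclareMathOperator{\bs}{BS}
\DeclareMathOperator{\hull}{Hull}

\begin{document}

\title{Non-stable one-relator hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

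\begin{abstract}
We show that a one-relator splitting fails to be stable precisely when some element acting hyperbolically on its Bass--Serre tree either conjugates a finitely generated non-cyclic subgroup of the edge group into itself, or commensurates two non-commuting cyclic subgroups of the edge group. This solves Linton's problem of characterising non-stable one-relator hierarchies and implies that stability is decidable. We give examples in which only the second alternative occurs, answering a question of Linton in the negative. The same examples answer a question of Sapir and \v{S}pakulov\'a on residual finiteness.
\end{abstract}

\maketitle

\section{Introduction}

Most of what is known about one-relator groups has been proved by induction along a hierarchy that goes back to Magnus \cite{magnus}. Each level of this hierarchy is an HNN-extension
\[
G = H*_{\psi} = \langle H, t \mid tat^{-1} = \psi(a) \text{ for all } a\in A\rangle,
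\]
where $H$ is a one-relator group and $\psi\colon A\to B$ is an isomorphism between Magnus subgroups of $H$. How much information passes from $H$ to $G$ depends on the stabilisers of long segments in the Bass--Serre tree. Following Linton \cite{hierarchies, hyperbolic}, the splitting is called \emph{stable} if all sufficiently long segments have cyclic pointwise stabiliser, and a hierarchy is stable if each of its splittings is. Here and throughout, the trivial group counts as cyclic.

Several sufficient conditions for stability are known. Linton proved it for one-relator groups that are $2$-free or have torsion, and for splittings in which $A$ and $B$ do not have exceptional intersection \cite{hierarchies}. In \cite{hyperbolic}, he traced the failure of stability in suitable hierarchies to two-generator subgroups with exceptional intersections. Adapting the recent proof of Gersten's conjecture \cite{openai}, Kharlampovich and Miasnikov proved stability whenever the exponent sum of $t$ vanishes on all rank two subgroups of the free group that contain the relator as an imprimitive element \cite[Section 6]{km}. This hypothesis never holds for a non-free two-generator one-relator presentation, and such presentations give rise to both stable and non-stable splittings.

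Linton posed the problem of characterising the non-stable hierarchies \cite[Problem 8.7]{hierarchies}. He pointed out one source of them. If a hyperbolic element conjugates a finitely generated non-cyclic subgroup $S\leq A$ into itself, then $S$ fixes a ray and $G$ contains an ascending HNN-extension of $S$. He asked whether this is the only source; see \cite[Question 8.8]{hierarchies} and the paragraph before it. We show that there is exactly one other.

\begin{restatemain}
A one-relator splitting $G = H*_{\psi}$, with edge group $A$, is not stable if and only if there is an element $g\in G$, acting hyperbolically on the Bass--Serre tree, for which one of the following holds:
\begin{enumerate}
\item $gSg^{-1}\leq S$ for some finitely generated non-cyclic subgroup $S\leq A$,
\item $g$ commensurates both $\langle x\rangle$ and $\langle y\rangle$ for some non-commuting elements $x, y\in A$.
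\end{enumerate}
\end{restatemain}

Recall that $g$ \emph{commensurates} $\langle x\rangle$ if $gx^pg^{-1} = x^q$ for some non-zero integers $p$ and $q$. No hyperbolicity is assumed of $H$ or $G$. Since each alternative can be certified by finitely many equations, we obtain an algorithm.

\begin{restatedecidable}
There is an algorithm that decides whether a one-relator hierarchy is stable.
\end{restatedecidable}

If conjugate powers $x^p$, $x^q$ of an infinite order element of $G$ always satisfy $|p| = |q|$, then the second alternative implies the first. In such groups, ascending HNN-extensions are indeed the only obstruction to stability. For torsion-free hyperbolic one-relator groups, they are also the only obstruction to quasi-convexity of the edge group (Corollary \ref{quasiconvex}). This may be compared with the theorem of Bonahon and Thurston that an incompressible surface in a closed hyperbolic $3$-manifold is quasi-Fuchsian or a virtual fibre \cite{bonahon}.

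In general, the second alternative is needed. Write $a_i = t^iat^{-i}$ and, for $k, n\geq 2$, put
\[
G_{k, n} = \langle a, t \mid (a_0a_k^{-1})^n = a_k\,a_1a_2\cdots a_{k-1}\rangle.
\]

\begin{restateexample}
The Magnus splitting of $G_{k, n}$ with stable letter $t$ is not stable, but no element with non-zero exponent sum in $t$ conjugates a non-trivial subgroup of the vertex group into itself. In particular, the first alternative of Theorem \ref{main} fails. Moreover, $G_{k, n}$ is not Hopfian.
\end{restateexample}

Sapir and \v{S}pakulov\'a asked whether certain HNN-extensions of free groups, which they denote by $H(k, i, w)$, are all residually finite \cite[Question 4.2]{ss}. Up to indexing, these are the groups $\langle a, t\mid a_i = w\rangle$, where $w$ is a word in the letters $a_0, \ldots, a_k$ other than $a_i$. When $i = k$ they are ascending HNN-extensions and so are residually finite \cite{borisov_sapir}. The group $G_{k, n}$ has this form for each $0<i<k$, so the answer is negative for all such $i$.

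The proof of Theorem \ref{main} takes a single fact from the theory of one-relator groups. This is Linton's rank inequality \cite{hierarchies}, a consequence of Collins' description of exceptional intersections \cite{collins_04, collins_08}. The inequality also underlies \cite{openai, km}, where limits of segment stabilisers are studied by means of currents. We work instead with the subsets of the boundary of $A$ that can be pushed indefinitely far along the tree. If neither alternative holds, then these sets have very restricted shapes, and by following the overlap of two lines we show that none of them with three or more points can be pushed indefinitely in both directions.

\section{Preliminaries on free groups}

Throughout this section, $A$ is a free group with a fixed finite basis, $X$ is its Cayley tree and $\partial A$ is the space of ends of $X$. The \emph{reduced rank} of a free group $S$ is $\rr(S) = \max\{0, \rk(S)-1\}$.

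\subsection{Subgroups and their boundaries}

If $1\neq x\in A$, then $x^{\infty}\in\partial A$ denotes the attracting end of the axis of $x$. Ends of this form are \emph{rational} and all other ends are \emph{irrational}. Irrational ends have trivial stabiliser. A \emph{line} is a bi-infinite geodesic in $X$, and an \emph{axis} is the axis of a non-trivial element. For $Z\subset \partial A$, let $\hull(Z)$ be the union of the lines with both ends in $Z$. A \emph{branch vertex} of a graph is a vertex of degree at least three.

For a finitely generated subgroup $S\leq A$, let $\partial S\subset\partial A$ be its limit set and let $X_S = \hull(\partial S)$. Both are empty if $S=1$. The quotient $S\backslash X_S$ is the core graph of $S$. It is finite and has at most $2\rr(S)$ branch vertices. We shall use the following standard facts about finitely generated subgroups $S, S'\leq A$; see \cite{stallings, kapovich_short}.
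\begin{enumerate}
\item The intersection $S\cap S'$ is finitely generated and $\partial(S\cap S') = \partial S\cap\partial S'$. In particular, if $x^{\infty}\in\partial S$, then a non-zero power of $x$ lies in $S$.
\item There are only finitely many double cosets $SaS'$ such that $S\cap aS'a^{-1}\neq 1$. These double cosets and the corresponding intersections can be computed.
\item An isomorphism $\theta\colon S\to S'$ is a quasi-isometry for the metrics induced from $X$. It extends to a homeomorphism $\partial S\to\partial S'$ that preserves rationality and irrationality. Up to a bounded error, $\theta$ takes the centre of a triple of ends to the centre of the image triple.
\end{enumerate}

\subsection{Overlaps of lines}

We need a measure of the size of a word that ignores exponents. The \emph{complexity} $\cx{w}$ of a reduced word $w$ is the least $K\geq1$ such that $w$ is a concatenation of at most $K$ words, each of which is a prefix of a power of a word of length at most $K$. The complexity of an element of $A$, or of a segment of $X$, is that of its reduced word. Complexity is invariant under inversion and does not increase on passing to subwords. For $v, w\in A$ and $m\in\Z$ we have
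\begin{equation}
\label{subadditive}
\cx{vw}\leq\cx{v}+\cx{w}, \qquad \cx{w^m}\leq\max\{3, |w|\}.
\end{equation}

By a \emph{pair} we shall always mean a pair of lines $P = (\ell, \ell')$ with four distinct ends. Its \emph{overlap} $\ell\cap\ell'$ is a finite segment or is empty. We write $\cx{P}$ for the complexity of the overlap, with $\cx{P} = 1$ if it is empty. The next lemma is a variant of bounded cancellation \cite{cooper}.

\begin{lemma}
\label{bounded_change}
Let $\theta\colon S\to S'$ be an isomorphism between finitely generated subgroups of $A$. There is a function $f$ such that $\cx{\theta P}\leq f(\cx{P})$ for every pair $P$ with ends in $\partial S$.
\end{lemma}

\begin{proof}
We first bound $\cx{\theta(w)}$ in terms of $K = \cx{w}$, for $w\in S$. Let $N$ be the number of vertices of the based Stallings graph of $S$. The loop labelled by $w$ is a concatenation of at most $K$ paths with labels $b^mb'$, where $|b'|<|b|\leq K$. Reading $b$ defines a partial injection on the vertices. Thus, if $m\geq N$, then $b^e$ labels a loop at the initial vertex of such a path for some $1\leq e\leq N$. Each of our paths is therefore a power of a loop of length at most $NK$, followed by a path of length at most $(N+1)K$. Joining endpoints to the base point, we express $w$ as a product of at most $2K$ powers of elements of $S$ of length at most $(N+1)K+2N$. The required bound follows from (\ref{subadditive}).

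Now let $P = (\ell, \ell')$, and let $p$ and $q$ be the projections to $\ell$ of the two ends of $\ell'$. The segment $[p, q]$ is the overlap if this is non-empty, and is a point otherwise. Both $p$ and $q$ are centres of triples of ends of $P$. They lie within a uniformly bounded distance of elements $u, v\in S$, and the corresponding points for $\theta P$ lie within a uniformly bounded distance of $\theta(u)$ and $\theta(v)$. We conclude by applying (\ref{subadditive}) and the first paragraph to $w = u^{-1}v$.
\end{proof}

\begin{lemma}
\label{cyclic_overlap}
If $S, S'\leq A$ are finitely generated and $S\cap S'$ is cyclic, then the segments in $X_S\cap X_{S'}$ have bounded complexity.
\end{lemma}

\begin{proof}
The quotient of the tree $X_S\cap X_{S'}$ by $S\cap S'$ embeds in the fibre product of the two core graphs. It is therefore a finite graph with at most one cycle. A reduced path in it has bounded initial and terminal segments, between which it winds around this cycle.
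\end{proof}

\section{One-relator splittings}

Let $Y$ be a finite connected $2$-complex with a single $2$-cell, attached along an immersed loop. A \emph{Magnus subgraph} is a connected subgraph of $Y$ that omits some edge traversed by this loop. By the Freiheitssatz \cite{magnus}, its fundamental group embeds in $H = \pi_1(Y)$.

\begin{definition}
A \emph{one-relator splitting} is an HNN-extension $G = H*_{\psi}$, where $H=\pi_1(Y)$ is as above and $\psi\colon A\to B$ is an isomorphism between the fundamental groups of two Magnus subgraphs, each joined to the base point by a path.
\end{definition}

This covers the classical Magnus splittings and all the splittings in the hierarchies of \cite{hierarchies, hyperbolic}. We shall not need $G$ itself to be a one-relator group. Fix such a splitting, and let $\chi\colon G\to\Z$ be the homomorphism with $\chi(H) = 0$ and $\chi(t) = 1$.

\subsection{The rank inequality}

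The following inequality is essentially due to Linton \cite{hierarchies}; see also \cite[Section 5]{km}. We derive the form that we need from three known results. In the first two, $M$ and $N$ are Magnus subgroups for a single one-relator presentation. That is, each is generated by a set of generators that omits a letter of the cyclically reduced relator.
\begin{enumerate}
\item If $C$ is generated by the letters common to $M$ and $N$, then $M\cap N$ is either $C$ or the free product of $C$ with an infinite cyclic group \cite{collins_04}.
\item If $h\notin MN$, then $M\cap hNh^{-1}$ is cyclic \cite[Theorem 2]{collins_08}.
\item Let $I$ be a finitely generated subgroup of a finitely generated free group $M$, contained in no subgroup of smaller rank. Then $\sum_{SuI\subset M}\rr(S\cap uIu^{-1})\leq \rr(S)$ for every finitely generated $S\leq M$ \cite{jaikin}.
\end{enumerate}

\begin{proposition}
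\label{inertia}
Let $U, V\in\{A, B\}$ and let $S\leq U$ be finitely generated. Then
\[
\sum_{ShV\subset H}\rr(S\cap hVh^{-1})\leq\rr(S).
\]
\end{proposition}

\begin{proof}
Suppose first that the Magnus subgraphs for $U$ and $V$ have non-empty connected intersection. Extend a spanning tree of the intersection to spanning trees of the two subgraphs, and extend their union to a spanning tree of $Y$. Up to conjugation, which does not affect the claim, $U$ and $V$ are Magnus subgroups for the resulting presentation. By (2), only double cosets $SuV$ with $u\in U$ contribute to the sum. For these, $S\cap uVu^{-1} = S\cap uIu^{-1}$, where $I = U\cap V$. The group $C$ from (1) is a free factor of $U$, and so of every subgroup of $U$ that contains $I$. As $\rk(I)\leq\rk(C)+1$, no such subgroup has smaller rank than $I$. Now (3) applies.

In general, we enlarge $Y$. If the intersection is disconnected, add new edges joining its components and include them in both subgraphs. If it is empty, add a new vertex and extend each subgraph by a new edge ending there. We obtain groups $U'\geq U$ and $V'\geq V$ in $H' = H*F$, with $F$ free, to which the first paragraph applies. Normal forms in free products show that $V'\cap H = V$. Hence distinct double cosets $ShV\subset H$ lie in distinct double cosets $ShV'\subset H'$, and $S\cap hVh^{-1} = S\cap hV'h^{-1}$. The inequality follows.
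\end{proof}

Let $T$ be the Bass--Serre tree. Let $e$ be the edge from $t^{-1}H$ to $H$ with stabiliser $A$, and orient the other edges equivariantly. The edges entering the vertex $H$ correspond to the cosets $hA$, and those leaving it correspond to the cosets $hB$. Taking $S = U = V$ in Proposition \ref{inertia} gives the following.

\begin{corollary}
\label{directed}
Two distinct edges of $T$ with the same initial vertex, or with the same terminal vertex, have cyclic common stabiliser. Thus a segment with non-cyclic stabiliser is a directed path.
\end{corollary}

\subsection{Steps}

For $g\in G$, put $D(g) = A\cap g^{-1}Ag$. This is the stabiliser of the segment spanned by $e$ and $g^{-1}e$. Conjugation by $g$ is an isomorphism $D(g)\to D(g^{-1})$.

\begin{definition}
An element $g\in G$ is a \emph{forward step} if $g^{-1}e$ begins at the terminal vertex of $e$ and $D(g)$ is not cyclic. A \emph{backward step} is the inverse of a forward step. For $n\geq1$, we denote by $\T_n$ the set of products of $n$ forward steps.
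\end{definition}

Reversing the orientation of $T$ interchanges forward and backward steps. Thus each definition and result below has a backward version, with the same proof.

The set $\T_n$ is a union of double cosets $A\gamma A$. Its elements satisfy $\chi(\gamma) = -n$, and so act hyperbolically on $T$. If $\gamma = g_n\cdots g_1$ is a product of forward steps, then
\[
e,\quad g_1^{-1}e,\quad (g_2g_1)^{-1}e,\quad \ldots,\quad \gamma^{-1}e
\]
is a directed path with stabiliser $D(\gamma)$. This path and the coset $A\gamma$ determine each other. In particular, for $\gamma\in\T_n$ and $\gamma'\in\T_m$ we have
\begin{equation}
\label{composition}
D(\gamma'\gamma) = \{x\in D(\gamma)\mid \gamma x\gamma^{-1}\in D(\gamma')\}.
\end{equation}
Conversely, Corollary \ref{directed} shows that each segment of length at least two with non-cyclic stabiliser is a translate of such a path. So the splitting is not stable if and only if, for every $n$, there is some $\gamma\in\T_n$ with $D(\gamma)$ non-cyclic.

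From now on, we fix a basis of $A$ and use the notation of the previous section.

\begin{lemma}
\label{steps}
For each $n\geq1$, the groups $D(\gamma)$ with $\gamma\in\T_n$ are finitely generated, and the following hold:
\begin{enumerate}
\item\label{itm:unique} if $\gamma, \gamma'\in\T_n$ and $A\gamma\neq A\gamma'$, then $D(\gamma)\cap D(\gamma')$ is cyclic,
\item\label{itm:finite} only finitely many double cosets $A\gamma A\subset\T_n$ have $D(\gamma)\neq1$, and only finitely many cosets $A\gamma\subset\T_n$ have $1\in X_{D(\gamma)}$,
\item\label{itm:branch} the vertex $1$ is a branch vertex of $X_{D(\gamma)}$ for at most $2\rr(A)$ cosets $A\gamma\subset\T_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a directed path with finitely generated stabiliser $S$. By Proposition \ref{inertia}, the reduced ranks of the stabilisers of its directed extensions by one edge, summed over $S$-orbits, total at most $\rr(S)$. By induction,
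\begin{equation}
\label{rank_bound}
\sum_{A\gamma A\subset\T_n}\rr(D(\gamma))\leq\rr(A).
\end{equation}
In particular, each $D(\gamma)$ is finitely generated. Two distinct directed paths of equal length that start with $e$ leave some vertex along different edges, so (\ref{itm:unique}) follows from Corollary \ref{directed}.

For $n=1$, the first claim of (\ref{itm:finite}) follows from (\ref{rank_bound}). For $n>1$, by induction and (\ref{composition}), each relevant double coset has a representative $\gamma ag$, where $a\in A$, and where $\gamma\in\T_{n-1}$ and $g\in\T_1$ belong to fixed finite sets. The double coset $A\gamma agA$ depends only on $\gamma$, $g$ and $D(\gamma)aD(g^{-1})$. Since
\begin{equation}
\label{fibre}
gD(\gamma ag)g^{-1} = a^{-1}D(\gamma)a\cap D(g^{-1}),
\end{equation}
only finitely many choices give a non-trivial group.

Finally, the cosets $A\gamma a$ in a given double coset $A\gamma A$ correspond to the cosets $D(\gamma)a\subset A$, and $X_{D(\gamma a)} = a^{-1}X_{D(\gamma)}$. So those with $1\in X_{D(\gamma a)}$ correspond to the vertices of the core graph of $D(\gamma)$, with degrees preserved. This proves the second claim of (\ref{itm:finite}) and, together with (\ref{rank_bound}), it proves (\ref{itm:branch}).
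\end{proof}

\subsection{Persistent sets}

For $\gamma\in\T_n$, we write $\xi\mapsto\gamma\xi$ for the homeomorphism $\partial D(\gamma)\to\partial D(\gamma^{-1})$ induced by conjugation. By (\ref{composition}), the composition of the partial maps of $\partial A$ defined by $\gamma$ and $\gamma'$ is the partial map defined by $\gamma'\gamma$, with exactly the same domain.

\begin{definition}
A set $Z\subset\partial A$ \emph{survives $n$ forward steps} if $Z\subset\partial D(\gamma)$ for some $\gamma\in\T_n$. It is \emph{forward persistent} if this holds for all $n$. These terms are applied to a line or a pair through its set of two or four ends.
\end{definition}

Both properties are invariant under translation by $A$.

\begin{lemma}
\label{closed}
Let $Z_j$ be a sequence of tuples in $\partial A$ converging to a tuple $Z$ with at least two distinct entries. If $Z_j$ survives $n_j$ forward steps and $n_j\to\infty$, then $Z$ is forward persistent.
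\end{lemma}

\begin{proof}
After translating, we may assume that $1\in\hull(Z)$. Then $1\in\hull(Z_j)$ for large $j$. Fix $n$. By Lemma \ref{steps}(\ref{itm:finite}), there is a single $\gamma\in\T_n$ such that $\partial D(\gamma)$ contains $Z_j$ for infinitely many $j$. This set is closed, so it contains $Z$.
\end{proof}

Suppose that $Z$ has at least three points or contains an irrational point. Then $Z$ does not lie in the boundary of a cyclic group. By Lemma \ref{steps}(\ref{itm:unique}), there is at most one coset $A\gamma\subset\T_n$ with $Z\subset\partial D(\gamma)$. Consequently, if such a set is forward persistent and $g$ is a forward step with $Z\subset\partial D(g)$, then $gZ$ is forward persistent too.

A \emph{forward block} is a maximal forward persistent set with at least three points. If $Z$ is forward persistent, has at least three points and lies in $\partial D(\gamma_n)$ with $\gamma_n\in\T_n$, then $\bigcap_n\partial D(\gamma_n)$ is the unique forward block that contains it. In particular, blocks are closed. The following count of branch points is in the spirit of the index theory of free group automorphisms \cite{gjll}.

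\begin{lemma}
\label{blocks}
There are finitely many $A$-orbits of couples $(Z, v)$, where $Z$ is a forward block and $v$ is a branch vertex of $\hull(Z)$. If $S$ is the stabiliser in $A$ of a forward block $Z$, then:
\begin{enumerate}
\item $S$ is finitely generated, and $S\leq D(\gamma)$ whenever $\gamma\in\T_n$ and $Z\subset\partial D(\gamma)$,
\item $\partial S\subset Z$, and $Z-\partial S$ consists of finitely many $S$-orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
Any finite collection of distinct forward blocks determines distinct cosets $A\gamma\subset\T_n$ once $n$ is large. By Lemma \ref{steps}(\ref{itm:branch}), at most $2\rr(A)$ forward blocks have $1$ as a branch vertex of their hull. This proves the first statement.

Let $a\in S$ and $Z\subset\partial D(\gamma)$. Then $Z = a^{-1}Z\subset\partial D(\gamma a)$, so $A\gamma a = A\gamma$ and $a\in D(\gamma)$. By the first statement, the connected locally finite graph $S\backslash\hull(Z)$ has finitely many branch vertices. It has no leaves, so it is a finite graph with finitely many rays attached. Its fundamental group is $S$ and its universal cover has $Z$ as its set of ends. The remaining claims follow.
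\end{proof}

\section{Non-stable splittings}

We say that the splitting is \emph{unobstructed} if neither alternative of Theorem \ref{main} holds for any $g\in G$ with $\chi(g)\neq0$. This condition does not depend on the orientation of $T$. Our aim is to show that unobstructed splittings are stable.

\subsection{Blocks of unobstructed splittings}

\begin{lemma}
\label{two_rational}
If the splitting is unobstructed, then every forward block has at most two rational points.
\end{lemma}

\begin{proof}
Suppose that a forward block $Z_0$ has at least three rational points. Inductively choose a forward step $g_{i+1}$ that is defined on $Z_i$, and let $Z_{i+1}$ be the forward block containing $g_{i+1}Z_i$. Each $Z_i$ has at least three rational points. By Lemma \ref{blocks}, two of these blocks lie in the same $A$-orbit. We thus find a forward block $Z$ with at least three rational points and an element $\gamma\in\T_n$, defined on $Z$, such that $\gamma Z\subset Z$.

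Let $S$ be the stabiliser of $Z$. It is a finitely generated subgroup of $D(\gamma)$. The group $\gamma S\gamma^{-1}\leq A$ preserves $\gamma Z$, and so preserves the unique forward block containing $\gamma Z$. Thus $\gamma S\gamma^{-1}\leq S$. Since the splitting is unobstructed, $S$ is cyclic.

Note that if $g\in\T_m$ fixes a rational point $x^{\infty}$, then $g$ commensurates $\langle x\rangle$. Indeed, a positive power $x^p$ lies in $D(g)$, and $gx^pg^{-1}\in A$ has the same attracting end as $x$. To reach a contradiction, it is therefore enough to find such an element $g$ fixing two rational points that are not the ends of one axis.

If $S = 1$, then $Z$ is finite by Lemma \ref{blocks}, and a power of $\gamma$ fixes $Z$ pointwise. If $S$ is infinite cyclic, then $\gamma$ preserves the two-point set $\partial S$. Being injective, it maps the non-empty set of rational points of $Z-\partial S$ into itself. It maps $S$-orbits into $S$-orbits, and there are finitely many of these. So there are a rational point $\xi\in Z-\partial S$, an integer $m\geq1$ and an element $s\in S$ with $\gamma^m\xi = s\xi$. Now $g = (s^{-1}\gamma^m)^2$ fixes $\xi$ and both points of $\partial S$.
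\end{proof}

\begin{corollary}
\label{shapes}
If the splitting is unobstructed, then there is a constant $k_0\geq1$ such that:
\begin{enumerate}
\item\label{itm:line} a forward persistent line with two rational ends is an axis,
\item\label{itm:triple} if a forward persistent triple of distinct ends has centre $v$ and contains a rational point $\xi$, then all segments of the ray $[v, \xi)$ have complexity at most $k_0$,
\item\label{itm:pair} every forward persistent pair $P$ satisfies $\cx{P}\leq k_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Whenever $\partial D(\gamma)$ contains one end of an axis, it contains the other. A counterexample to (\ref{itm:line}) would thus give a forward block with three rational points. By Lemmas \ref{blocks} and \ref{two_rational}, there are only finitely many $A$-orbits of rays as in (\ref{itm:triple}). Each has an eventually periodic label, which proves (\ref{itm:triple}).

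For (\ref{itm:pair}), we may assume that the overlap has positive length. It then joins two branch vertices of $\hull(Z)$ for some forward block $Z$. If $Z$ has trivial stabiliser, then $Z$ is finite, and only finitely many orbits of segments arise in this way. Otherwise $Z$ contains a rational point $\xi$, and the overlap is a concatenation of initial segments of the rays from its two endpoints to $\xi$. We conclude using (\ref{itm:triple}), after increasing $k_0$.
\end{proof}

\subsection{Following an overlap}

In this subsection, the splitting is assumed to be unobstructed. We fix the following data, chosen to work in both the forward and the backward direction.
\begin{enumerate}
\item A constant $k_0$ as in Corollary \ref{shapes}.
\item A constant $k\geq 2k_0$ such that, if $g$ and $g'$ are steps in the same direction and $X_{D(g)}\cap X_{D(g')}$ contains a segment of complexity greater than $k$, then $Ag = Ag'$. To see that $k$ exists, translate the segment so that it contains $1$ and apply Lemmas \ref{steps} and \ref{cyclic_overlap}.
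\item A non-decreasing function $f$, with $f(K)\geq K$, such that $\cx{gP}\leq f(\cx{P})$ for every step $g$ and every pair $P$ with ends in $\partial D(g)$. This exists by Lemma \ref{bounded_change}, since the steps form finitely many double cosets.
\end{enumerate}

\begin{lemma}
\label{short_life}
For each $K$, there is an integer $n(K)$ such that no pair $P$ with $k<\cx{P}\leq K$ survives $n(K)$ steps in either direction.
\end{lemma}

\begin{proof}
Suppose not. By symmetry, we may assume that there are pairs $P_j$ that survive $j$ forward steps and satisfy $k<\cx{P_j}\leq K$. Let $w_j$ be the label of the overlap of $P_j$. After passing to a subsequence, we have reduced factorisations
\[
w_j = u_0\,c_1^{N_{1, j}}\,u_1\,c_2^{N_{2, j}}\cdots c_s^{N_{s, j}}\,u_s,
\]
where $s\geq0$, the words $u_i$ and the non-empty words $c_i$ do not depend on $j$, and $N_{i, j}\to\infty$ for each $i$. All limits below are taken along further subsequences, and are forward persistent by Lemma \ref{closed}.

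If $s = 0$, translate so that the overlaps coincide. The pairs then converge to a pair with the same overlap, contrary to Corollary \ref{shapes}(\ref{itm:pair}). So $s\geq1$.

For $1\leq i<s$, translate so that the displayed occurrence of $u_i$ begins at $1$. The lines of $P_j$ then converge to a line labelled by $\cdots c_ic_i\,u_i\,c_{i+1}c_{i+1}\cdots$. This is an axis by Corollary \ref{shapes}(\ref{itm:line}), so $u_ic_{i+1}^{\infty} = c_i^{\infty}$ as infinite words. As this holds for each such $i$, we have $w_j = w_j'u_s$, where $w_j'$ is a prefix of $u_0c_1^{\infty}$.

Next translate so that the overlap begins at $1$. Take the two ends of $P_j$ that branch off at $1$, together with one of the other two. They converge to a triple with centre $1$ that contains the rational point $u_0c_1^{\infty}$. By Corollary \ref{shapes}(\ref{itm:triple}), $\cx{w_j'}\leq k_0$. The same argument at the other endpoint of the overlap shows that $\cx{u_s}\leq k_0$. Hence $\cx{P_j}\leq 2k_0\leq k$, a contradiction.
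\end{proof}

Call a line \emph{wild} if it has an irrational end and is both forward and backward persistent. If $\ell$ is wild and $g$ is a forward step defined on its ends, then $g\ell$ is wild. Indeed, $g\ell$ is forward persistent by the discussion after Lemma \ref{closed}, and it is backward persistent because the backward step $g^{-1}$ takes it to $\ell$.

\begin{lemma}
\label{wild_pairs}
Pairs of wild lines have uniformly bounded complexity.
\end{lemma}

\begin{proof}
Let $P_0$ be a pair of wild lines with $\cx{P_0}>k$. Each of its lines lies in $X_{D(g)}$ for some forward step $g$, and by the choice of $k$ the same step works for both. Applying it, we obtain a pair $P_1$ of wild lines. We repeat this for as long as the complexity exceeds $k$. The process must stop, since $P_0$ is not forward persistent by Corollary \ref{shapes}(\ref{itm:pair}). So for some $m\geq0$ we have $\cx{P_m}>k$ and $\cx{P_{m+1}}\leq k$.

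Each $P_i$ is the image of $P_{i+1}$ under a backward step. Hence $\cx{P_m}\leq f(k)$, and $P_m$ survives $m$ backward steps. Lemma \ref{short_life} gives $m<N$, where $N = n(f(k))$. It follows that $\cx{P_0}\leq f^{N}(k)$, where $f^N$ is the $N$-fold iterate of $f$.
\end{proof}

\begin{proposition}
\label{no_wild}
An unobstructed splitting has no wild lines.
\end{proposition}

\begin{proof}
Let $\ell$ be a wild line, oriented from its end $\xi$ towards an irrational end $\eta$. Call a word \emph{recurrent} if it labels segments of $\ell$ arbitrarily far out towards $\eta$.

We claim that recurrent words have bounded complexity. Let $w$ be a non-empty recurrent word, with occurrences ending at distinct vertices $v_1, v_2, \ldots$, listed in their order along $\ell$. The wild lines $v_j^{-1}\ell$ all contain the segment labelled by $w$ that ends at $1$. Their ends $v_j^{-1}\eta$ are distinct, as $\eta$ has trivial stabiliser. Suppose that their other ends $v_j^{-1}\xi$ all coincide. Then, for $j>1$, the element $v_jv_1^{-1}$ fixes $\xi$ and maps the ray $[v_1, \xi)$ onto the larger ray $[v_j, \xi)$, so its axis contains $v_j$. The stabiliser of $\xi$ is cyclic, so all these elements have the same axis, and $\eta$ is one of its ends. This is impossible as $\eta$ is irrational. Thus two of the lines $v_j^{-1}\ell$ form a pair whose overlap contains $w$, and the claim follows from Lemma \ref{wild_pairs}. Let $K$ be the resulting bound.

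Now let $p_j$ be any sequence of vertices of $\ell$ tending to $\eta$. After passing to a subsequence, the lines $p_j^{-1}\ell$ converge to a line $\ell_{\infty}$ through $1$, which is forward persistent by Lemma \ref{closed}. Every segment of $\ell_{\infty}$ has a recurrent label. Cut the segment of radius $R$ about $1$ into at most $K$ pieces with periods at most $K$, and let $R\to\infty$ along a subsequence on which the periods are constant and each cut point is either constant or escapes to an end. This shows that the label of $\ell_{\infty}$ is eventually periodic in both directions, with periods at most $K$. By Corollary \ref{shapes}(\ref{itm:line}), $\ell_{\infty}$ is an axis, and so its label has period $K!$.

Since the sequence $p_j$ was arbitrary, any two edges of $\ell$ that are $K!$ places apart and far enough out towards $\eta$ have the same label. So $\eta$ is rational, a contradiction.
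\end{proof}

\subsection{The characterisation}

\begin{theorem}
\label{main}
A one-relator splitting $G = H*_{\psi}$, with edge group $A$, is not stable if and only if there is an element $g\in G$, acting hyperbolically on the Bass--Serre tree, for which one of the following holds:
\begin{enumerate}
\item\label{itm:ascending} $gSg^{-1}\leq S$ for some finitely generated non-cyclic subgroup $S\leq A$,
\item\label{itm:commensurating} $g$ commensurates both $\langle x\rangle$ and $\langle y\rangle$ for some non-commuting elements $x, y\in A$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (\ref{itm:ascending}), we have $S\leq D(g^n)$ for all $n\geq1$. In case (\ref{itm:commensurating}), each $D(g^n)$ contains non-zero powers of $x$ and $y$, and these do not commute as $A$ is free. Since $g$ is hyperbolic, the distance from $e$ to $g^{-n}e$ tends to infinity. So in either case the splitting is not stable.

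Conversely, suppose for a contradiction that the splitting is unobstructed and not stable. For each $n$, there are $\gamma, \gamma'\in\T_n$ such that $D(\gamma'\gamma)$ is not cyclic. By (\ref{composition}), neither is $D(\gamma')\cap D(\gamma^{-1})$. Choose three distinct points in the boundary of this intersection and translate them so that their centre is $1$. The resulting triple survives $n$ steps in each direction. Along a subsequence, these triples converge to a triple of distinct points, which is forward and backward persistent by Lemma \ref{closed}. All three points are rational by Proposition \ref{no_wild}. But they lie in a forward block, contrary to Lemma \ref{two_rational}.
\end{proof}

The proof shows that $g$ may be taken with $\chi(g)\neq0$. In case (\ref{itm:ascending}), the subgroup $\langle S, g\rangle$ is then an ascending HNN-extension of $S$.

\begin{corollary}
\label{decidable}
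There is an algorithm that decides whether a one-relator hierarchy is stable.
\end{corollary}

\begin{proof}
It suffices to treat one splitting, given by the complex $Y$, the two Magnus subgraphs and $\psi$. We run two procedures in parallel. The first enumerates the relations of the finitely presented group $G$ and searches for an element $g$ with $\chi(g)\neq0$, together with elements of $A$ and equations that witness (\ref{itm:ascending}) or (\ref{itm:commensurating}). Commutation is decidable in the free group $A$. By Theorem \ref{main}, this procedure halts exactly when the splitting is not stable.

The second procedure begins by listing the double cosets of forward steps. These correspond to the double cosets $AhB\subset H$ for which $A\cap hBh^{-1}$ is not cyclic. Form $A', B'\leq H'$ as in the proof of Proposition \ref{inertia}. By \cite[Theorem E]{howie}, generators for the intersection of two Magnus subgroups can be computed. Using fibre products, we may therefore list the double cosets $AuB'\subset H'$ with $A\cap uB'u^{-1}$ non-cyclic, along with these intersections. Each of these double cosets meets $H$, because $H$ is malnormal in $H'$ and an element of $B'$ that is conjugate into $H$ is conjugate within $B'$ into $B$. Representatives in $H$, and the isomorphisms $D(g)\to D(g^{-1})$ for the corresponding steps $g$, can then be found by enumeration. Now use (\ref{fibre}) to compute the non-cyclic groups $D(\gamma)$ with $\gamma\in\T_n$, up to conjugacy in $A$, for $n = 1, 2, \ldots$, and halt when there are none. This happens exactly when the splitting is stable.
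\end{proof}

Call a group \emph{balanced} if $|p| = |q|$ whenever $x$ has infinite order and $x^p$ is conjugate to $x^q$. Hyperbolic groups are balanced.

\begin{corollary}
\label{balanced}
A one-relator splitting of a balanced group is not stable if and only if alternative (\ref{itm:ascending}) of Theorem \ref{main} holds.
\end{corollary}

\begin{proof}
In case (\ref{itm:commensurating}), the element $g^2$ centralises $\langle x^p, y^q\rangle$ for some $p, q\neq0$.
\end{proof}

\begin{corollary}
\label{quasiconvex}
Let $G$ be a torsion-free hyperbolic one-relator group and let $G = H*_{\psi}$ be the first splitting of a one-relator tower in the sense of \cite{hyperbolic}. Exactly one of the following holds:
\begin{enumerate}
\item the edge group $A$ is quasi-convex in $G$,
\item $gSg^{-1}\leq S$ for some finitely generated non-cyclic $S\leq A$ and some $g\in G$ with $\chi(g)\neq0$.
\end{enumerate}
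\end{corollary}

\begin{proof}
Finitely presented subgroups of hyperbolic groups of cohomological dimension at most two are hyperbolic \cite{gersten}, so $H$ is hyperbolic. When $G$ and $H$ are both hyperbolic, $A$ is quasi-convex in $G$ if and only if the splitting is stable \cite[Section 4]{hyperbolic}. Now apply Corollary \ref{balanced}.
\end{proof}

\section{Baumslag--Solitar groups with an adjoined root}

Fix $k, n\geq2$, and write $a_i = t^iat^{-i}$ and $v = a_1\cdots a_{k-1}$. The group
\[
G = G_{k, n} = \langle a, t\mid (a_0a_k^{-1})^n = a_kv\rangle
\]
has a Magnus splitting with
\[
H = \langle a_0, \ldots, a_k\mid (a_0a_k^{-1})^n = a_kv\rangle, \quad A = \langle a_0, \ldots, a_{k-1}\rangle, \quad B = \langle a_1, \ldots, a_k\rangle.
\]
Put $y = a_0a_k^{-1}$. Then $a_kv = y^n$ and $a_0v = y^{n+1}$, and $H$ is free on $y, a_1, \ldots, a_{k-1}$.

\begin{lemma}
\label{amalgam}
Let $W = \langle y, s\mid sy^{n+1}s^{-1} = y^n\rangle\cong\bs(n, n+1)$ and let $h = s^ky^{-(n+1)}$. Setting $s = a_kt$ gives an isomorphism
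\[
G\cong W\underset{h = t^k}{*}\langle t\rangle.
\]
\end{lemma}

\begin{proof}
The elements $s$ and $t$ form a basis of $F(a, t)$. In this free group we have $s(a_0v)s^{-1} = a_kv$ and
\begin{equation}
\label{basis}
t^{-j}s^j = a_{k-j}\cdots a_{k-1}\quad\text{for } 1\leq j\leq k.
\end{equation}
Thus the two relations of the amalgam are equivalent to $a_0v = y^{n+1}$ and $a_kv = y^n$. These in turn are equivalent to $y = a_0a_k^{-1}$ together with the defining relation of $G$.
\end{proof}

Note that $\chi(y) = 0$, $\chi(s) = 1$ and $\chi(h) = k$. Put $\lambda = n/(n+1)$ and $M_d = (n+1)^d-n^d$. For $d\geq1$, the integers $M_d$ are positive, increasing and coprime to $n(n+1)$.

\begin{proposition}
\label{heights}
If $1\neq z\in H$, then the set $\{\chi(g)\mid g\in G,\ gzg^{-1}\in H\}$ is finite.
\end{proposition}

\begin{proof}
Let $b_j = t^{-j}s^j$ for $0\leq j<k$. By (\ref{basis}), these elements and $y$ generate $H$. As $b_0 = 1$, each element of $H$ has an expression
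\[
y^{m_0}\beta_1y^{m_1}\cdots\beta_ly^{m_l},
\]
where each $\beta_r$ has the form $b_j^{-1}b_i = s^{-j}t^{j-i}s^i$ with $i\neq j$. Take $l$ minimal. Then between consecutive powers of $t$ there are non-trivial elements $s^iy^ms^{-j}$, with $|i-j|<k$. These do not lie in $\langle h\rangle$, as one sees by applying $\chi$, and the powers of $t$ do not lie in $\langle t^k\rangle$. By the normal form theorem for amalgams, $H\cap W = \langle y\rangle$.

Let $T'$ be the Bass--Serre tree of the amalgam. Let $T_H\subset T'$ be the union of the $H$-translates of the edges $s^{-j}\langle h\rangle$ with $0\leq j<k$. The edge $s^{-j}\langle h\rangle$ joins the vertex $W$ to the vertex $b_j^{-1}\langle t\rangle$, so $T_H$ is connected. The group $H$ acts transitively on the vertices of $T_H$ that are cosets of $W$. The edges of $T_H$ at $W$ are the cosets $y^ms^{-j}\langle h\rangle$ with $m\in\Z$ and $0\leq j<k$.

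Let $W$ act affinely on $\Q$ by $y\cdot q = q+1$ and $s\cdot q = \lambda q$. An element $g\in W$ multiplies differences by $\lambda^{\chi(g)}$, and $h$ fixes the point
\[
o = -\frac{(n+1)n^k}{M_k}.
\]
We equivariantly assign to each edge $g\langle h\rangle$ at the vertex $W$ the point $g\cdot o$. The edges of $T_H$ at $W$ are assigned the points $m+\lambda^{-j}o$, and these lie in a finitely generated, hence cyclic, subgroup $L\leq\Q$. Distinct such edges are assigned distinct points. Indeed, if $d = |i-j|$ satisfies $0<d<k$, then $(\lambda^{-i}-\lambda^{-j})o$ is the product of $M_d/M_k$ with a unit of $\Z[1/(n(n+1))]$, and so is not an integer.

Since $\chi(H) = 0$, we are free to conjugate $z$ within $H$ and to multiply $g$ on the left by elements of $H$. Suppose that $z$ is elliptic in $T'$. The homomorphism $\chi$ is injective on $\langle t\rangle$ and on the edge groups, so $z$ fixes exactly one vertex. This vertex is a coset of $W$ and lies in $T_H$. The same is true of $gzg^{-1}$. So we may assume that $z = y^{\delta}$ with $\delta\neq0$, that $g\in W$ and that $gzg^{-1}\in\langle y\rangle$. Then $\lambda^{\chi(g)}\delta\in\Z\leq L$.

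Suppose instead that $z$ is hyperbolic in $T'$. The axes of $z$ and $gzg^{-1}$ lie in $T_H$. We may assume that the axis of $z$ passes through $W$ and that $g\in W$. Let $\delta\neq0$ be the difference of the points assigned to the two edges of this axis at $W$. As $g$ takes these edges to edges of $T_H$ at $W$, we again have $\lambda^{\chi(g)}\delta\in L$.

In both cases, $\delta$ does not depend on $g$. The numerator and the denominator of $\lambda$ both exceed one, so $\lambda^p\delta\in L$ for only finitely many $p\in\Z$.
\end{proof}

\begin{theorem}
\label{examples}
The Magnus splitting of $G_{k, n}$ with stable letter $t$ is not stable, but no element with non-zero exponent sum in $t$ conjugates a non-trivial subgroup of the vertex group into itself. In particular, the first alternative of Theorem \ref{main} fails. Moreover, $G_{k, n}$ is not Hopfian.
\end{theorem}

\begin{proof}
The elements $x = y^{n+1} = a_0v$ and $x' = vxv^{-1} = va_0$ lie in $A$ and do not commute. As $t^k = h$ lies in $W$, it commensurates $\langle y\rangle$ and hence $\langle x\rangle$. As it commutes with $t$, it also commensurates the group generated by $txt^{-1} = va_k = vy^nv^{-1}$, and hence $\langle x'\rangle$. So alternative (\ref{itm:commensurating}) of Theorem \ref{main} holds and the splitting is not stable.

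If $1\neq z\in S\leq H$ and $gSg^{-1}\leq S$, then $g^jzg^{-j}\in H$ for all $j\geq0$. Thus $\chi(g) = 0$ by Proposition \ref{heights}. On the other hand, if $S$ and $g$ were as in alternative (\ref{itm:ascending}), then $S$ would fix all the edges $g^{-j}e$ with $j\geq0$, and so would fix a ray of the axis of $g$. This ray would be directed by Corollary \ref{directed}, forcing $\chi(g)\neq0$. Hence alternative (\ref{itm:ascending}) fails.

Finally, let $\alpha$ be the endomorphism of $W$ given by $y\mapsto y^n$ and $s\mapsto s$, as in \cite{baumslag_solitar}. Its image contains $y^n$ and $s^{-1}y^ns = y^{n+1}$, so it is surjective. Its kernel contains $[s^{-1}ys, y]$, which is non-trivial by Britton's lemma. For each $i\in\Z$ we have
\[
y^{n^k}(s^ky^i)y^{-n^k} = s^ky^{i+M_k}.
\]
Choose $l\geq1$ with $n^l\equiv1\pmod{M_k}$. Then $\alpha^l(h) = s^ky^{-(n+1)n^l}$ is conjugate to $h$ in $W$. Composing $\alpha^l$ with an inner automorphism, we obtain a surjective and non-injective endomorphism of $W$ that fixes $h$. By Lemma \ref{amalgam}, sending $t$ to $t$ extends it to a surjective and non-injective endomorphism of $G$.
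\end{proof}

Each of the letters $a_1, \ldots, a_{k-1}$ occurs exactly once in the defining relation of $G_{k, n}$. Since finitely generated residually finite groups are Hopfian, we obtain the answer to \cite[Question 4.2]{ss}.

\begin{corollary}
For all $0<i<k$, there is a word $w$ in the letters $a_0, \ldots, a_k$ other than $a_i$ such that $\langle a, t\mid a_i = w\rangle$ is not residually finite.
\end{corollary}

\end{document}
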